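\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{A short proof of small data global well-posedness and of two limits
for the Navier-Stokes-Maxwell equations with the Hall effect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kang, Lee and Nguyen proved that the Navier-Stokes-Maxwell equations with the
Hall effect are globally well-posed for small data in
$(H^{s-1}\times H^s\times H^s)(\R^d)$, where $d\in\{2,3\}$ and $s>\frac d2$.
They also identified the limits of infinite speed of light and of vanishing
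Hall coefficient $\kappa$. We give a short proof of their whole theorem. When
the current is kept as an unknown, the system is a quadratic perturbation of
the heat equation and the damped Maxwell equations, and a single contraction
solves it. The argument is the same in both dimensions and uses no
Littlewood-Paley theory. It also improves the convergence as $\kappa\to0$ to
the rate $O(\kappa)$, in the norm of the data and uniformly in time.
\end{abstract}

\noindent\textbf{Keywords:} Navier-Stokes-Maxwell, Hall effect, global
well-posedness, contraction mapping.

\noindent\textbf{Mathematics Subject Classification:} 35Q35, 35Q60, 76D03, 76W05.

\section{Introduction}

\subsection{The systems}

The subject of this paper is the Navier-Stokes-Maxwell system with the
generalized Ohm's law,
\begin{equation}\label{GO}\tag{NSM-GO}
\left\{
\begin{aligned}
\partial_t v+v\cdot\nabla v+\nabla\pi_1&=\nu\Delta v+j\times B,\\
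\tfrac1c\partial_tE-\nabla\times B&=-j,\\
\tfrac1c\partial_tB+\nabla\times E&=0,\\
\sigma(-\nabla\pi_2+cE+v\times B)&=j+\kappa\, j\times B,\\
\dv v=\dv E=\dv B=\dv j&=0,
\end{aligned}
\right.
\end{equation}
posed on $\R^d\times(0,\infty)$ with $d\in\{2,3\}$. The velocity $v$, the
electric field $E$, the magnetic field $B$ and the current $j$ take values in
$\R^3$, and $\partial_3=0$ when $d=2$. The pressures $\pi_1,\pi_2$ are scalar.
The parameters are the viscosity $\nu>0$, the conductivity $\sigma>0$, the
speed of light $c\ge1$ and the Hall coefficient $\kappa\ge0$. For the origin
of the model, see \cite{ADFL,JM}.

The case $\kappa=0$ is the system with the solenoidal Ohm's law, which is
called (NSM-SO) in \cite{KLN}. As $c\to\infty$, the second equation formally
becomes $j=\nabla\times B$, and one arrives at Hall-magnetohydrodynamics:
\begin{equation}\label{HMHD}\tag{H-MHD}
\left\{
\begin{aligned}
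\partial_t v+v\cdot\nabla v+\nabla\pi&=\nu\Delta v+(\nabla\times B)\times B,\\
\partial_tB-\nabla\times(v\times B)&=\tfrac1\sigma\Delta B
 -\tfrac\kappa\sigma\nabla\times((\nabla\times B)\times B),\\
\dv v=\dv B&=0.
\end{aligned}
\right.
\end{equation}

\subsection{The state of the art}

\textbf{A. The case without the Hall term, $d=2$.} Most of the literature
concerns the explicit law $j=\sigma(cE+v\times B)$. Masmoudi \cite{M} obtained
unique global solutions for data in $L^2\times H^s\times H^s$ with $0<s<1$.
Ars\'enio and Gallagher \cite{AG} found bounds that are uniform in $c$ and
deduced the limit $c\to\infty$. Small data with only logarithmic regularity of
$(E,B)$ were treated by Ibrahim and Keraani \cite{IK} and by Germain, Ibrahim
and Masmoudi \cite{GIM}. The method of \cite{GIM} is the closest to ours. It
substitutes Ohm's law for $j$ and runs a fixed point argument in which
$v\in L^2_tL^\infty_x$, with the Lorentz force estimated by paraproducts.

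\textbf{B. The case without the Hall term, $d=3$.} Global solutions for small
data in $\dot H^{\frac12}$ were constructed in \cite{GIM}, improving on
\cite{IK}. Houamed, Ibrahim and Said-Houari \cite{HIS} recently developed this
theory uniformly in $c$ and obtained optimal decay rates. Decay of smoother
solutions in dimensions two and three is studied in \cite{SH}.

\textbf{C. The case of \eqref{GO}.} For $\kappa>0$, Ohm's law determines $j$
only implicitly and nonlocally. Peng, Wang and Xu \cite{PWX} studied the
passage to \eqref{HMHD}. The small data theory is the main theorem of Kang,
Lee and Nguyen \cite[Theorem 1.1]{KLN}, and we know of no other proof of it.
They bound a frequency-truncated iteration by induction. To control $v$ in
$L^2_tL^\infty_x$ they split it, differently for $d=2$ and $d=3$, and use six
paraproduct inequalities and maximal regularity in Besov spaces. They then
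repeat the analysis for differences of iterates in a weaker norm and pass to
the limit. Their rates as $\kappa\to0$ come from a further energy estimate and
interpolation.

\subsection{Main results}

Write $\Gamma:=(v,E,B)$ and $X^s:=(H^{s-1}\times H^s\times H^s)(\R^d)$. As in
\cite{KLN}, the pressures are eliminated by the Leray projection $\PP$. By a
\emph{global solution} we mean a solution in the sense of distributions such
that
\begin{equation}\label{class}
\Gamma\in L^\infty(0,T;X^s),\quad \nabla v\in L^2(0,T;H^{s-1}),\quad
j\in L^2(0,T;H^s)\qquad\text{for all }T<\infty .
\end{equation}

\begin{theorem}[Small data theory]\label{main}
Let $d\in\{2,3\}$, $s>\frac d2$ and $\nu,\sigma>0$. There are constants
$C_1,C_2>0$, depending only on $(d,\nu,\sigma,s)$, with the following
properties for all $c\ge1$ and $\kappa\ge0$.
\begin{enumerate}
\item[$(i)$] \textnormal{(Global well-posedness).} If $\Gamma_0\in X^s$ is
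divergence-free and
\begin{equation}\label{small}\tag{A}
C_1(1+\kappa)\|\Gamma_0\|_{X^s}\le1,
\end{equation}
then \eqref{GO} has exactly one global solution with $\Gamma(0)=\Gamma_0$.
Moreover $\Gamma\in C([0,\infty);X^s)$, and for all $t>0$, $s'\in[1,s]$ and
$s''\in[0,s]$,
\begin{equation}\label{bound}
\|\Gamma(t)\|_{X^s}^2+\int_0^t\|\nabla v\|_{H^{s-1}}^2+\|v\|_{L^\infty}^2
+\|cE\|_{\dot H^{s''}}^2+\|B\|_{\dot H^{s'}}^2+\|j\|_{H^s}^2\,d\tau
\le C_2\|\Gamma_0\|_{X^s}^2 .
\end{equation}

\item[$(ii)$] \textnormal{(The limit as $c\to\infty$).} Fix $\kappa$. Let
$\Gamma^c$ be the solutions with divergence-free data $\Gamma_0^c$ that
satisfy \eqref{small}, and suppose that
$\Gamma_0^c\rightharpoonup(\bar v_0,\bar E_0,\bar B_0)$ in $X^s$ as
$c\to\infty$. Then, along a subsequence, $(v^c,B^c)$ converges in
$C([0,T];L^2_{\rm loc})$ for every $T<\infty$, hence in the sense of
distributions, to a solution of \eqref{HMHD} with data $(\bar v_0,\bar B_0)$.

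\item[$(iii)$] \textnormal{(The limit as $\kappa\to0$).} Let $\Gamma_0$ be
divergence-free with $2C_1\|\Gamma_0\|_{X^s}\le1$. Let $\Gamma^\kappa$ and
$\Gamma$ be the solutions with data $\Gamma_0$ and Hall coefficients
$\kappa\in(0,1)$ and $0$, respectively. Then
\begin{equation}\label{rate}
\sup_{t\ge0}\|(\Gamma^\kappa-\Gamma)(t)\|_{X^s}\le C_2\,\kappa\,\|\Gamma_0\|_{X^s}^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The statement contains all of \cite[Theorem 1.1]{KLN}.
\begin{enumerate}
\item Since $c\ge1$, the bound \eqref{bound} gives the estimate and the
function spaces listed there. Uniqueness holds in the larger class
\eqref{class}, with no smallness assumed of the competing solution.

\item The rates in \cite{KLN} are $\kappa^{(s-1-r)/(s-1)}$ for the velocity in
$H^r$, $0\le r<s-1$, and $\kappa^{(s-r)/s}$ for $(E,B)$ in $H^r$, $0\le r<s$,
on bounded time intervals. They follow from \eqref{rate}, because
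$\kappa\le\kappa^\theta$ for $\kappa,\theta\in(0,1]$.

\item The other theorems of \cite{KLN}, on the inviscid problem, magnetic
helicity and stability, are not considered here.
\end{enumerate}
\end{remark}

Section \ref{sec:strategy} describes the ideas and their sources, and Section
\ref{sec:proof} proves Theorem \ref{main}. The two lemmas used there are
proved in full in Section \ref{sec:app}.

\section{Strategy of proofs}\label{sec:strategy}

$\bullet$ We never solve Ohm's law for $j$. We write it as $j=\sigma cE+\PP g$
with $g=(\sigma v-\kappa j)\times B$, and look for a fixed point in the four
unknowns $(v,E,B,j)$. For a given $g\in L^2_tH^s_x$, the energy identity of
the damped Maxwell equations returns $j$ in the same space. Since $H^s$ is an
algebra, the Hall term loses no derivative, and no cancellation in the
nonlinear terms is needed. The contraction scheme is modelled on \cite{GIM}.
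For \eqref{HMHD}, Danchin and Tan \cite{DT} used the current as an additional
unknown; there it equals $\nabla\times B$ and has its own evolution equation.

$\bullet$ The one delicate point is the global $L^2_tL^\infty_x$ bound on $v$
when $d=2$. We place both $v\cdot\nabla v$ and $j\times B$ in a single space,
with time exponent $\frac43$ and half a derivative less than $v$. The heat
flow maps the spatial part of this space to $L^\infty$ with norm
$O(t^{-3/4})$, and convolution with $t^{-3/4}$ maps $L^{4/3}_t$ to $L^2_t$.
This replaces the splittings and paraproducts of \cite{GIM,KLN}. Combining
heat kernel decay with fractional integration in time is a classical device,
see \cite{FJR}. For $L^2_tL^\infty_x$ bounds on planar Navier-Stokes flows,
see \cite{CG,FG}.

$\bullet$ The dissipation of $B$ comes from differentiating
$(E,\nabla\times B)$. This is a compensating functional in the spirit of
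\cite{SK}, and it is also used in \cite{KLN,HIS,SH}. We need it only for the
linear system.

$\bullet$ Part $(ii)$ is the compactness argument of \cite{AG,KLN}, for which
we claim no novelty. Part $(iii)$ becomes the Lipschitz dependence of a fixed
point on a parameter.

\medskip
Apart from Banach's fixed point theorem, we quote three classical facts. The
first two are cases of the Hardy-Littlewood-Sobolev theorem
\cite[Chapter V, Theorem 1]{St}, and the third is \cite[Corollary 4]{Si}.
\begin{enumerate}
\item[(F1)] For $0\le r<\frac d2$, one has
$\dot H^r(\R^d)\hookrightarrow L^{\frac{2d}{d-2r}}(\R^d)$ and
$L^{\frac{2d}{d+2r}}(\R^d)\hookrightarrow\dot H^{-r}(\R^d)$.
\item[(F2)] Convolution with $|t|^{-3/4}$ is bounded from $L^{4/3}(\R)$ to
$L^2(\R)$.
\item[(F3)] Let $V_0\hookrightarrow V_1\hookrightarrow V_2$ be Banach spaces,
with the first embedding compact, and let $T<\infty$ and $p>1$. A bounded
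subset of $L^\infty(0,T;V_0)$ whose time derivatives are bounded in
$L^p(0,T;V_2)$ is relatively compact in $C([0,T];V_1)$.
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

From now on, the constants implied by $\lesssim$ depend only on
$(d,\nu,\sigma,s)$, and never on $c$, $\kappa$ or $T$. We abbreviate
$L^p(0,T;V)$ to $L^p_TV$. The Fourier transform is unitary, and $|D|$ and
$\jb D$ are the multipliers with symbols $|\xi|$ and
$\jb\xi:=(1+|\xi|^2)^{1/2}$. We set $\|h\|_{H^r}:=\|\jb D^rh\|_{L^2}$ and
\[
\|h\|_W:=\|\hat h\|_{L^1},\qquad
\|h\|_{Y^\pm}:=\big\||D|^{\pm\frac12}h\big\|_{H^{s-1}} .
\]
Fourier inversion and the Cauchy-Schwarz inequality in $\xi$ give
\begin{equation}\label{easy}
\|h\|_{L^\infty}\le\|h\|_W\lesssim\|h\|_{H^s},\qquad
\|h\|_{L^4_TY^+}^2\le\|h\|_{L^\infty_TH^{s-1}}\|\nabla h\|_{L^2_TH^{s-1}} .
\end{equation}
For $T\in(0,\infty]$, let $Z_T$ be the Banach space of quadruples
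$U=(v,E,B,j)$ of divergence-free fields with the norm
\begin{align*}
\|U\|_{Z_T}&:=\|\Gamma\|_{L^\infty_TX^s}+\mathcal D_T(U),\\
\mathcal D_T(U)&:=\|(\nabla v,\nabla B)\|_{L^2_TH^{s-1}}+\|v\|_{L^2_TW}
+\|(cE,j)\|_{L^2_TH^s},
\end{align*}
and put $Z:=Z_\infty$. Condition \eqref{class} implies
$v\in L^2_TH^s\subset L^2_TW$, so it says exactly that $U\in Z_T$ for all
finite $T$.

\begin{proof}[Proof of Theorem \ref{main}-$(i)$]
There are four steps.

\textbf{Step 1: The linear system.} Let $\Gamma_0\in X^s$ be divergence-free,
$f\in L^{4/3}_TY^-$ and $g\in L^2_TH^s$. We claim that
\begin{equation}\label{lin}
\partial_tv-\nu\Delta v=\PP f,\qquad
\tfrac1c\partial_tE-\nabla\times B=-j,\qquad
\tfrac1c\partial_tB+\nabla\times E=0,\qquad
j=\sigma cE+\PP g
\end{equation}
has a unique solution $U=:S(\Gamma_0,f,g)\in Z_T$ with $\Gamma(0)=\Gamma_0$,
that $\Gamma$ is continuous in $X^s$, and that
\begin{equation}\label{linest}
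\|S(\Gamma_0,f,g)\|_{Z_T}\lesssim\|\Gamma_0\|_{X^s}+\|f\|_{L^{4/3}_TY^-}
+\|g\|_{L^2_TH^s}.
\end{equation}

On the frequencies $|\xi|\le n$, the system is a linear ordinary differential
equation for $\Gamma$, with a bounded operator on divergence-free $L^2$
fields. This gives uniqueness, and existence for data truncated to
$|\xi|\le n$. It is enough to prove \eqref{linest} for such data and finite
$T$. Indeed, applied to differences, the estimate shows that the truncated
solutions converge in $Z_T$ as $n\to\infty$.

The three norms of $v$ are bounded by Lemma \ref{heat}. The Maxwell equations
give
\[
\frac12\frac d{dt}\|(E,B)\|_{H^s}^2=-(j,cE)_{H^s}
\le-\frac\sigma2\|cE\|_{H^s}^2+\frac1{2\sigma}\|g\|_{H^s}^2 .
\]
This bounds $(E,B)$ in $L^\infty_TH^s$ and $cE$ in $L^2_TH^s$, and hence also
$j=\sigma cE+\PP g$ in $L^2_TH^s$. Since $\dv B=0$, the same equations give
\[
\|\nabla B\|_{H^{s-1}}^2=\|\nabla\times B\|_{H^{s-1}}^2
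=\frac1c\frac d{dt}(E,\nabla\times B)_{H^{s-1}}
+\|\nabla\times E\|_{H^{s-1}}^2+(j,\nabla\times B)_{H^{s-1}} .
\]
We apply Young's inequality to the last term, integrate and use $c\ge1$ to get
\[
\|\nabla B\|_{L^2_TH^{s-1}}^2\lesssim\|(E,B)\|_{L^\infty_TH^s}^2
+\|(cE,j)\|_{L^2_TH^s}^2 .
\]
This proves \eqref{linest}.

\textbf{Step 2: The nonlinear terms.} For $U,U'\in Z_T$, define the bilinear
expressions
\[
F(U,U'):=-v'\cdot\nabla v+j\times B',\qquad
G_\kappa(U,U'):=(\sigma v-\kappa j)\times B' .
\]
By Lemma \ref{prod} and H\"older's inequality in time,
\begin{equation}\label{FG}
\begin{aligned}
\|F(U,U')\|_{L^{4/3}_TY^-}
&\lesssim\|(\nabla v,j)\|_{L^2_TH^{s-1}}\|(v',B')\|_{L^4_TY^+},\\
\|G_\kappa(U,U')\|_{L^2_TH^s}
&\lesssim\big(\|v\|_{L^2_TW}+\|\nabla v\|_{L^2_TH^{s-1}}
+\kappa\|j\|_{L^2_TH^s}\big)\|B'\|_{L^\infty_TH^s}.
\end{aligned}
\end{equation}
Put $Q_\kappa(U,U'):=S(0,F(U,U'),G_\kappa(U,U'))$. By \eqref{easy},
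\eqref{linest} and \eqref{FG}, there is $K=K(d,\nu,\sigma,s)$ such that, for
all $T\in(0,\infty]$,
\begin{equation}\label{key}
\|S(\Gamma_0,0,0)\|_{Z_T}\le K\|\Gamma_0\|_{X^s},\qquad
\|Q_\kappa(U,U')\|_{Z_T}\le K(1+\kappa)\,\mathcal D_T(U)\,\|U'\|_{Z_T}.
\end{equation}
Now \eqref{GO} is \eqref{lin} with $f=F(U,U)$ and $g=G_\kappa(U,U)$, the
pressures being given by $\nabla\pi_1=f-\PP f$ and
$\sigma\nabla\pi_2=g-\PP g$. Thus $U\in Z_T$ solves \eqref{GO} on $(0,T)$ with
data $\Gamma_0$ if and only if
\begin{equation}\label{fix}
U=\Phi_\kappa(U):=S(\Gamma_0,0,0)+Q_\kappa(U,U).
\end{equation}

\textbf{Step 3: Global existence.} Let $C_1:=8K^2$, $M:=K(1+\kappa)$ and
$R:=2K\|\Gamma_0\|_{X^s}$, so that \eqref{small} reads $MR\le\frac14$. For
$U,U'$ in the ball $\mathcal B:=\{\|U\|_Z\le R\}$, bilinearity and \eqref{key}
give
\begin{equation}\label{contr}
\|\Phi_\kappa(U)\|_Z\le\tfrac R2+MR^2\le R,\qquad
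\|\Phi_\kappa(U)-\Phi_\kappa(U')\|_Z\le2MR\|U-U'\|_Z\le\tfrac12\|U-U'\|_Z .
\end{equation}
Hence $\Phi_\kappa$ has exactly one fixed point in $\mathcal B$. It is a
global solution, and $\Gamma$ is continuous by Step 1. The bound $\|U\|_Z\le R$
gives \eqref{bound}, because $\|v\|_{L^\infty}\le\|v\|_W$,
$\|E\|_{\dot H^{s''}}\le\|E\|_{H^s}$ and
$\|B\|_{\dot H^{s'}}\le\|\nabla B\|_{H^{s-1}}$.

\textbf{Step 4: Uniqueness.} Let $U$ be any global solution with data
$\Gamma_0$. For finite $T$, \eqref{key} and \eqref{fix} give
\[
\|U\|_{Z_T}\le\tfrac R2+M\mathcal D_T(U)\|U\|_{Z_T}.
\]
So $M\mathcal D_T(U)\le\frac12$ implies $\|U\|_{Z_T}\le R$, and then
$M\mathcal D_T(U)\le MR\le\frac14$. The continuous function
$T\mapsto M\mathcal D_T(U)$ starts from $0$ and therefore never reaches
$\frac12$. Thus $\|U\|_{Z_T}\le R$ for all $T$. This means that
$U\in\mathcal B$, so $U$ is the fixed point of Step 3.
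\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-$(ii)$]
By Step 3, $\|U^c\|_Z$ is bounded independently of $c$. By \eqref{FG} and the
embedding $Y^-\hookrightarrow H^{-1}$, the terms $f^c:=F(U^c,U^c)$ and
$g^c:=G_\kappa(U^c,U^c)$ are bounded in $L^{4/3}(0,\infty;H^{-1})$ and
$L^2(0,\infty;L^2)$, respectively. Hence
\[
\partial_tv^c=\nu\Delta v^c+\PP f^c\qquad\text{and}\qquad
\partial_tB^c=-\nabla\times(cE^c)=\tfrac1\sigma\nabla\times(g^c-j^c)
\]
are bounded in $L^{4/3}_TH^{-1}$ for each finite $T$. Since $s>1$, we may
apply (F3) to
$H^{s-1}(\Omega)\hookrightarrow L^2(\Omega)\hookrightarrow H^{-1}(\Omega)$ for
each ball $\Omega$. Along a diagonal subsequence,
\[
(v^c,B^c)\to(v,B)\ \text{ in }C([0,T];L^2(\Omega))\text{ for all }T,\Omega,
\qquad
(\nabla v^c,j^c)\rightharpoonup(\nabla v,j)\ \text{ in }L^2(0,\infty;L^2).
\]
In particular, $(v,B)(0)=(\bar v_0,\bar B_0)$ and $\dv v=\dv B=0$.

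Each term of $f^c$ and $g^c$ is the product of a strongly and a weakly
convergent sequence in $L^2_{\rm loc}$. So $f^c\to f:=-v\cdot\nabla v+j\times B$
and $g^c\to g:=(\sigma v-\kappa j)\times B$ as distributions. Being bounded in
$L^{4/3}(0,\infty;H^{-1})$, the sequence $f^c$ converges weakly there, and
hence $\PP f^c\rightharpoonup\PP f$. Finally, $c^{-1}E^c\to0$ in
$L^\infty(0,\infty;H^s)$. In the limit we obtain
\[
\partial_tv=\nu\Delta v+\PP f,\qquad j=\nabla\times B,\qquad
\partial_tB=\tfrac1\sigma\nabla\times(g-j).
\]
Since $\nabla\times j=-\Delta B$, this is \eqref{HMHD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}-$(iii)$]
Condition \eqref{small} holds for both Hall coefficients, so
$U^\kappa=\Phi_\kappa(U^\kappa)$ and $U=\Phi_0(U)$ lie in the same ball
$\mathcal B$. As $Q_\kappa$ is affine in $\kappa$,
\[
U^\kappa-U=\Phi_\kappa(U^\kappa)-\Phi_\kappa(U)+\kappa\,(Q_1-Q_0)(U,U).
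\]
By \eqref{contr} and \eqref{key},
$\|U^\kappa-U\|_Z\le\frac12\|U^\kappa-U\|_Z+3K\kappa R^2$. Therefore
$\|U^\kappa-U\|_Z\le24K^3\kappa\|\Gamma_0\|_{X^s}^2$, which gives \eqref{rate}.
\end{proof}

\section{Appendix}\label{sec:app}

Both lemmas use the following consequence of $s>\frac d2\ge1$:
\begin{equation}\label{weight}
|\xi|^{\frac d2-1}\le\jb\xi^{s-1}.
\end{equation}

\subsection{Appendix A: Product estimates}

The next inequalities are variants of the standard Sobolev product laws (see
\cite[Chapter 2]{BCD}), and they have a direct proof.

\begin{lemma}\label{prod}
Let $b\in H^s$. For $a\in H^s$ and $a\in H^{s-1}$, respectively,
\begin{align}
\|ab\|_{H^s}&\lesssim\big(\|a\|_W+\|\nabla a\|_{H^{s-1}}\big)\|b\|_{H^s}
\lesssim\|a\|_{H^s}\|b\|_{H^s},\label{p1}\\
\|ab\|_{Y^-}&\lesssim\|a\|_{H^{s-1}}\|b\|_{Y^+}.\label{p2}
\end{align}
\end{lemma}

\begin{proof}
Replacing $\hat a$ and $\hat b$ by their moduli preserves the right-hand sides
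and does not decrease the left-hand sides. So we may assume
$\hat a,\hat b\ge0$. For $r\in\{s-1,s\}$, the inequality
$\jb{\xi+\eta}^r\lesssim|\xi|^r+\jb\eta^r$ then gives the pointwise bound
\[
0\le\mathcal F\big(\jb D^r(ab)\big)\lesssim
\mathcal F\big(b\,|D|^ra+a\,\jb D^rb\big).
\]
With $r=s$, Plancherel's identity yields
$\|ab\|_{H^s}\lesssim\|b\|_{L^\infty}\|\nabla a\|_{H^{s-1}}
+\|a\|_{L^\infty}\|b\|_{H^s}$, and \eqref{p1} follows from \eqref{easy}.

With $r=s-1$, we use $L^{\frac{2d}{d+1}}\hookrightarrow\dot H^{-\frac12}$ from
(F1), then H\"older's inequality with
$\frac{d+1}{2d}=\frac12+\frac1{2d}=\frac1d+\frac{d-1}{2d}$, and then (F1)
again:
\begin{align*}
\|ab\|_{Y^-}
&\lesssim\big\||D|^{s-1}a\big\|_{L^2}\|b\|_{L^{2d}}
+\|a\|_{L^d}\big\|\jb D^{s-1}b\big\|_{L^{\frac{2d}{d-1}}}\\
&\lesssim\|a\|_{H^{s-1}}\|b\|_{\dot H^{\frac{d-1}2}}
+\|a\|_{\dot H^{\frac d2-1}}\|b\|_{Y^+}.
\end{align*}
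By \eqref{weight}, each term is at most $\|a\|_{H^{s-1}}\|b\|_{Y^+}$.
\end{proof}

\subsection{Appendix B: Parabolic regularity}

For $f=0$, the $L^2_TW$ bound below is known in a stronger Besov form, due to
Ars\'enio and Houamed (see the introduction of \cite{HIS}). We do not use that
result.

\begin{lemma}\label{heat}
Let $T<\infty$, and let $v_0\in H^{s-1}$ and $f\in L^{4/3}_TY^-$ have Fourier
support in $|\xi|\le n$. Then, uniformly in $n$ and $T$, the solution of
$\partial_tv-\nu\Delta v=f$, $v(0)=v_0$, satisfies
\[
\|v\|_{L^\infty_TH^{s-1}}+\|\nabla v\|_{L^2_TH^{s-1}}+\|v\|_{L^2_TW}
\lesssim\|v_0\|_{H^{s-1}}+\|f\|_{L^{4/3}_TY^-}.
\]
\end{lemma}

\begin{proof}
Let $N<\infty$ be the sum of the first two norms on the left. Since
$|(f,v)_{H^{s-1}}|\le\|f\|_{Y^-}\|v\|_{Y^+}$, the energy identity in $H^{s-1}$
and \eqref{easy} give
\[
N^2\lesssim\|v_0\|_{H^{s-1}}^2+\|f\|_{L^{4/3}_TY^-}\|v\|_{L^4_TY^+}
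\le\|v_0\|_{H^{s-1}}^2+\|f\|_{L^{4/3}_TY^-}N .
\]
This is the required bound on $N$.

For $k\in\{1,3\}$, we have
$\int_{\R^d}|\xi|^{k-d}e^{-\nu t|\xi|^2}d\xi\lesssim t^{-k/2}$. The
Cauchy-Schwarz inequality therefore gives
\[
\|e^{\nu t\Delta}h\|_W^2\lesssim
t^{-\frac k2}\int_{\R^d}|\xi|^{d-k}e^{-\nu t|\xi|^2}|\hat h(\xi)|^2\,d\xi .
\]
For $k=1$ we integrate in time, using
$\int_0^\infty t^{-1/2}e^{-\nu t|\xi|^2}dt\lesssim|\xi|^{-1}$. For $k=3$ we
drop the exponential. In view of \eqref{weight}, the results are
\[
\|e^{\nu t\Delta}h\|_{L^2(0,\infty;W)}\lesssim\|h\|_{H^{s-1}}
\qquad\text{and}\qquad
\|e^{\nu t\Delta}h\|_W\lesssim t^{-\frac34}\|h\|_{Y^-}.
\]
By Duhamel's formula and (F2),
\[
\|v\|_{L^2_TW}\lesssim\|v_0\|_{H^{s-1}}
+\Big\|\int_0^t(t-\tau)^{-\frac34}\|f(\tau)\|_{Y^-}\,d\tau\Big\|_{L^2(0,T)}
\lesssim\|v_0\|_{H^{s-1}}+\|f\|_{L^{4/3}_TY^-}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

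\bibitem{ADFL} M. Acheritogaray, P. Degond, A. Frouvelle and J.-G. Liu,
Kinetic formulation and global existence for the Hall-magneto-hydrodynamics
system, \emph{Kinet. Relat. Models} 4 (2011), 901--918.

\bibitem{AG} D. Ars\'enio and I. Gallagher, Solutions of Navier-Stokes-Maxwell
systems in large energy spaces, \emph{Trans. Amer. Math. Soc.} 373 (2020),
3853--3884.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis
and Nonlinear Partial Differential Equations}, Springer, 2011.

\bibitem{CG} J.-Y. Chemin and I. Gallagher, On the global wellposedness of the
3-D Navier-Stokes equations with large initial data, \emph{Ann. Sci. \'Ecole
Norm. Sup.} 39 (2006), 679--698.

\bibitem{DT} R. Danchin and J. Tan, On the well-posedness of the
Hall-magnetohydrodynamics system in critical spaces, \emph{Comm. Partial
Differential Equations} 46 (2021), 31--65.

\bibitem{FJR} E. B. Fabes, B. F. Jones and N. M. Rivi\`ere, The initial value
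problem for the Navier-Stokes equations with data in $L^p$, \emph{Arch.
Rational Mech. Anal.} 45 (1972), 222--240.

\bibitem{FG} R. Farwig and Y. Giga, On square-in-time integrability of the
maximum norm of a finite energy solution to the planar Navier-Stokes
equations, \emph{Algebra i Analiz} 36 (2024), no. 3, 289--307.

\bibitem{GIM} P. Germain, S. Ibrahim and N. Masmoudi, Well-posedness of the
Navier-Stokes-Maxwell equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144
(2014), 71--86.

\bibitem{HIS} H. Houamed, S. Ibrahim and B. Said-Houari, Optimal time-decay of
global solutions to the Navier-Stokes-Maxwell system, arXiv:2609.15095, 2026.

\bibitem{IK} S. Ibrahim and S. Keraani, Global small solutions for the
Navier-Stokes-Maxwell system, \emph{SIAM J. Math. Anal.} 43 (2011),
2275--2295.

\bibitem{JM} J. Jang and N. Masmoudi, Derivation of Ohm's law from the kinetic
equations, \emph{SIAM J. Math. Anal.} 44 (2012), 3649--3669.

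\bibitem{KLN} K. Kang, J. Lee and D. D. Nguyen, Well-posedness, magnetic
helicity conservation, inviscid limit and asymptotic stability for the
generalized Navier-Stokes-Maxwell equations with the Hall effect,
arXiv:2409.07802, 2024.

\bibitem{M} N. Masmoudi, Global well posedness for the Maxwell-Navier-Stokes
system in 2D, \emph{J. Math. Pures Appl.} 93 (2010), 559--571.

\bibitem{PWX} Y. Peng, H. Wang and Q. Xu, Derivation of the Hall-MHD equations
from the Navier-Stokes-Maxwell equations, arXiv:2106.08645, 2021.

\bibitem{SH} B. Said-Houari, Global well-posedness and decay estimates for
solutions of the Navier-Stokes-Maxwell system, arXiv:2609.33241, 2026.

\bibitem{SK} Y. Shizuta and S. Kawashima, Systems of equations of
hyperbolic-parabolic type with applications to the discrete Boltzmann
equation, \emph{Hokkaido Math. J.} 14 (1985), 249--275.

\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, \emph{Ann. Mat.
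Pura Appl.} 146 (1987), 65--96.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}
\end{document}
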